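\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Mixing completely scrambled systems on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed connected smooth manifold of positive dimension admits a completely scrambled homeomorphism if and only if it is the projective plane or has dimension at least three. In all these cases the homeomorphism can be chosen topologically mixing, and in dimension at least three it can be the time-one map of a $C^\infty$ flow. We also obtain mixing completely scrambled homeomorphisms on continua of every positive dimension.
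\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a continuous self-map of a compact metric space $(X,d)$. Following \cite{LY}, two points $x,y$ are called a \textit{Li-Yorke pair} if
$$
\liminf_{k\to \infty} d(T^k(x),T^k(y))=0\quad \textrm{and} \quad \limsup_{k\to \infty} d(T^k(x),T^k(y))>0,
$$
and $(X,T)$ is \textit{completely scrambled} if this happens for all $x\neq y$. The first compact examples are due to Huang and Ye \cite{HY}. They include the Cantor set and continua of every dimension, but they are not transitive. Weakly mixing examples were given by Fory\'s, Huang, Li and Oprocha \cite{FHLO}, who asked whether such examples exist on continua of each dimension. Boro\'nski, Kupka and Oprocha \cite{BKO} then found a mixing example on the Cantor set. In each dimension $n\geq1$ they also found a transitive example on a continuum and a weakly mixing one on a compactum. More recently Oprocha \cite{Op} constructed a weakly mixing example on the Lelek fan.

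The problem of which compacta carry completely scrambled homeomorphisms is discussed in \cite{FHLO}. As far as we know, no example has been found on a closed manifold, even without transitivity, and no mixing example has been found on a continuum. We therefore consider the following.

\begin{que}\label{que:1}
Which closed manifolds admit a completely scrambled homeomorphism, and on which of them can it be mixing?
\end{que}

Our main theorem answers both parts for all smooth manifolds.

\begin{thm}\label{main}
For a closed connected smooth manifold $M$ of positive dimension the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ admits a completely scrambled homeomorphism;
\item $M$ admits a mixing completely scrambled homeomorphism;
\item $\dim M\geq 3$, or $M$ is the projective plane.
\end{enumerate}
If $\dim M\geq3$, then there is a $C^\infty$ flow $\psi$ on $M$ such that $\psi_t$ is mixing and completely scrambled for every $t>0$.
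\end{thm}

The example on the projective plane is only a homeomorphism. Manifolds with boundary and non-smoothable manifolds are not treated. The same construction also gives the full range of dimensions for continua.

\begin{thm}\label{main:2}
For every $n\in\{1,2,\dots,\infty\}$ there is a continuum of dimension $n$ which admits a mixing completely scrambled homeomorphism.
\end{thm}

In dimension at least three we build a transitive flow on the punctured manifold without bounded orbits. We then catch the orbits that tend to the puncture with one noncompact plug. Finally, a time change creates mixing and destroys all asymptotic pairs. The mirror symmetry of the plug is due to Wilson \cite{Wil}, and the use of a nonplanar base to Schweitzer \cite{Sch}. The dynamics inside the plug is an integer-valued variant of an example of Katznelson and Weiss \cite{KW}. The counting argument for the time change is of the kind used in embedding theorems \cite{SYC}. On the projective plane we use the conjugation method of Anosov and Katok \cite{AnK}, with stretching over consecutive ranges of time in the spirit of \cite{Fay}.

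\section{Preliminaries}

\subsection{Transitivity and chaos}
A pair $x,y$ is \textit{proximal} if $\liminf d(T^k(x),T^k(y))=0$, and \textit{asymptotic} if $\lim d(T^k(x),T^k(y))=0$. The map $T$ is \textit{mixing} if for all nonempty open $U,U'$ we have $T^k(U)\cap U'\neq\emptyset$ for all large $k$. All pairs are proximal if and only if the only minimal set is a fixed point \cite[Proposition~2.2]{HY}. This gives the following criterion.

\begin{lem}\label{lem:crit}
A system is completely scrambled if and only if its only minimal set is a fixed point and no two distinct points are asymptotic. In particular, positive powers and finite or countable products of completely scrambled systems are completely scrambled.
\end{lem}

\subsection{Morse functions}
Until the end of Section~\ref{sec:flow}, $M$ is a closed connected smooth manifold of dimension $n\geq3$ with a Riemannian distance $d$. We fix $p\in M$ and put $N=M\setminus\{p\}$. A subset of $N$ is \textit{bounded} if it is relatively compact in $N$. An orbit \textit{returns to} $K$ if it visits $K$ at arbitrarily large positive times. Vector fields are smooth, and on open manifolds they are made complete by multiplying by a positive function.

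A \textit{gradient pair} $(F,V)$ is a Morse function $F$ with a gradient-like vector field $V$ in the sense of \cite{Mil}. Thus $F$ increases along orbits, and $V$ is standard in a Morse chart at each critical point. Local minima are \textit{sources}, local maxima are \textit{sinks}, and the other critical points are \textit{saddles}. Stable and unstable manifolds of saddles have dimension at most $n-1$.

\begin{lem}\label{lem:ext}
Let $L\subsetneq M$ be a compact set with connected complement, and let a gradient pair with no sources or sinks be given near $L$. Then there is a gradient pair on $M$ which agrees with it near $L$ and has exactly one source and one sink, joined by an orbit whose closure misses $L$.
\end{lem}
\begin{proof}
Take $c>0$ with $|F|<c$ on $L$. Choose a small box $J\cong D^{n-1}\times[-c,c]$ in $M\setminus L$, and near $J$ let $F$ be the last coordinate and $V$ the vertical field. Extend $F$ to a Morse function on $M$. The set $\Omega=M\setminus(L\cup J)$ is connected. Fix $c'>c$, and raise every local maximum above $c'$ without creating critical points. Choose a circle $\Gamma\subset\Omega$ which avoids the critical points and meets every component of $\{F>c'\}$.

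Let $\rho(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\rho(t)=0$ otherwise. Choose $t_0<1$ with $\rho''\geq|\rho'|$ on $[t_0,1]$, and $H>0$ with $\min F+H\rho(t_0)>c'$. Let $y$ be the fibre coordinate in a tubular neighborhood of $\Gamma$, and put
$$\tilde F=F+H\rho(|y|/\eps).$$
At a critical point of $\tilde F$ with $|y|\leq\eps$ we have $H|\rho'|/\eps\geq\mu$, where $\mu>0$ does not depend on the small number $\eps$. The fibres have dimension at least two, and the second derivative of $\tilde F$ in a fibre direction orthogonal to $y$ is at most $-\mu/\eps+O(1)$. If $|y|\geq t_0\eps$, then the second derivative in the direction of $y$ is at least $\mu/\eps+O(1)$. So for small $\eps$ no local minimum is created, and new local maxima lie in $\{|y|<t_0\eps\}$, which is a connected subset of $\{\tilde F>c'\}$. These conclusions survive a small perturbation making $\tilde F$ Morse.

Hence $\{\tilde F>c'\}$ is connected and contains all local maxima, and we may assume that $c'$ is a regular value. By cancellation of handles \cite[Theorem~8.1]{Mil}, we can change $\tilde F$ on this set so that it has one local maximum and no local minimum there. Now apply the same procedure to $-\tilde F$, and extend $V$.

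An orbit crossing $J$ satisfies $|F|\geq c$ outside $J$, so its closure misses $L$. Almost every such orbit avoids the invariant manifolds of the saddles, and hence joins the source to the sink.
\end{proof}

\begin{lem}\label{lem:slit}
Let $\delta,\delta'$ be disjoint open discs in $S=S^{n-1}$. There are a gradient pair on $S\times[0,1]$, vertical near the boundary and with no sources or sinks, and a closed disc $\Delta\subset S\times\{1\}$, with the following properties. Every orbit starting in $(S\setminus(\delta\cup\delta'))\times\{0\}$ converges to a saddle or ends in $\Delta$. Each of $\delta\times\{0\}$ and $\delta'\times\{0\}$ contains a point whose orbit ends in $(S\times\{1\})\setminus\Delta$.
\end{lem}
\begin{proof}
Attach a $1$-handle orientably with feet in $\delta$ and $\delta'$, and then a $2$-handle along a circle which runs over it once. The resulting cobordism is a product \cite[Theorem~5.4]{Mil}, and both critical points are saddles since $n\geq3$. In the middle level take an arc from $\delta$ to $\delta'$ over the $1$-handle, disjoint from the attaching circle and from the image of $S\setminus(\delta\cup\delta')$. The flow carries it to an arc in the top level. Let $\Delta$ be the complement of a thin open disc around that arc.
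\end{proof}

\subsection{Combs}
Let $V$ be a nowhere vanishing field on $N$ with flow $\phi$, and let $\CC$ be the ternary Cantor set. A \textit{comb} is the image of $\CC\times[0,1]^{n-2}$ under an embedding, transverse to $V$, of a closed box containing this set in its interior in $\R^{n-1}$. The image of the box is the \textit{plate} of the comb. Every comb is a finite union of arbitrarily small combs. Every submanifold of dimension at most $n-2$ which is nowhere tangent to $V$ is covered by countably many combs.

\begin{lem}\label{lem:place}
Let $Q$ be a comb, and let $\Theta$ be a locally finite union of compact hypersurfaces transverse to $V$. Let $\mathcal O\subset\R\times Q$ be an open set projecting onto $Q$. Then $Q$ is a finite union of combs $Q_i$, and there are times $t_i$ with $\{t_i\}\times Q_i\subset\mathcal O$, such that the combs $\phi_{t_i}(Q_i)$ have plates disjoint from each other and from $\Theta$.
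\end{lem}
\begin{proof}
Cover $Q$ by finitely many small combs $Q'$, each with an interval $I$ such that $I\times Q'\subset\mathcal O$ and the plate of $Q'$ sweeps out a flow box during $I$. Treat them one at a time, adding to $\Theta$ the plates already placed. Each segment $\phi_I(x)$ meets $\Theta$ in a finite set. So $Q'$ is a finite union of smaller combs whose plates can be placed off $\Theta$ at distinct times in $I$.
\end{proof}

Let $N_0$ be an open ball around $p$ with $p$ removed. We orient it, so that $V$ orients all transverse hypersurfaces in $N_0$.

\begin{lem}\label{lem:handles}
Let $\Theta\subset N_0$ be a transverse hypersurface which is closed in $N$ and is a locally finite union of $0$-handles and $1$-handles. Attach further $1$-handles to $\Theta$ abstractly, respecting orientations, along a locally finite family of disjoint discs in $\partial\Theta$. Then the inclusion of $\Theta$ extends to a transverse embedding of the resulting manifold in $N_0$ whose image is closed in $N$.
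\end{lem}
\begin{proof}
The set $\Theta$ is a thickened graph and $n\geq3$. Hence $N_0\setminus\Theta$ is connected, and its points near $p$ can be joined in it by arcs near $p$. So the cores of the new handles can be chosen disjoint and locally finite. In general position they are nowhere tangent to $V$, because tangency has codimension $n-1\geq2$. Thicken each core in directions complementary to $V$ and to its tangent. The framings at its two ends can be matched, since they have the same orientation.
\end{proof}

\section{A special flow}\label{sec:flow}

\subsection{Construction of a transitive vector field}
We first find a transitive field for which the orbits tending to $p$ form a thin set.

\begin{lem}\label{lem:first}
There are a nowhere vanishing field $V$ on $N$, a compact set $K_0\subset N$ and combs $Q_1,Q_2,\dots$ such that:
\begin{enumerate}[(i)]
\item no forward orbit is bounded;
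\item the points with dense forward orbit form a residual set;
\item every orbit which does not return to $K_0$ meets some $Q_i$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct gradient pairs $(F_k,V_k)$ on $M$, each with one source and one sink. We also construct smooth open balls $B_k$, each containing the closure of an orbit of $V_k$ from the source to the sink. The first pair is given by Lemma~\ref{lem:ext}. Fix a countable base of $M$. Let $U_1$ be a small ball whose closure misses $\overline{B_1}$ and the zeros of $V_1$. For $k\geq2$ let $U_k$ be the first unused basic set with closure in $M\setminus\overline{B_{k-1}}$.

At stage $k$, let $S^-$ and $S^+$ be small level spheres around the source and the sink, bounding balls inside $B_k$. A \textit{tube} is a solid cylinder made of orbit segments from $S^-$ to $S^+$. We choose a closed tube $\tau_k$, with end disc $\delta_k\subset S^+$, and the data of stage $k+1$, so that the following hold.
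\begin{enumerate}[(a)]
\item The volume of $\tau_k$ is less than $1/k$, and each segment of $\tau_k$ meets all of $U_1,\dots,U_k$.
\item For $j<k$, the points of $\tau_k\cap\delta_j$ whose forward segment in $\tau_k$ misses $U_1$ form a set of diameter less than $1/k$.
\item $\overline{B_{k+1}}\subset B_k\setminus\tau_k$, and $V_{k+1}=V_k$ near $(M\setminus B_k)\cup\tau_k$.
\item If $x\notin B_k\cup\tau_k$, then without entering $\overline{B_{k+1}}$ the forward $V_{k+1}$-orbit of $x$ either converges to a saddle or runs through the whole length of $\tau_k$.
\end{enumerate}

\textit{Choice of $\tau_k$.} Take an orbit of $V_k$ from the source to the sink which passes through $U_k$. If $k>1$, then by (d) it runs through $\tau_{k-1}$, so it meets $U_1,\dots,U_k$. Between two crossings of $\delta_j$ it runs through $\tau_j$ and so meets $U_1$. Hence it has at most one point in $\delta_j$ after which it misses $U_1$. By compactness, any sufficiently thin tube around it satisfies (a) and (b).

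\textit{Choice of $V_{k+1}$.} Take a tube $\tau'\subset B_k$ disjoint from $\tau_k$, with end disc $\delta'$. In a collar on the sink side of $S^+$, insert the pair of Lemma~\ref{lem:slit} for the interiors of $\delta_k$ and $\delta'$. Let $S\supset\Delta$ be the inner sphere of the collar. There are thin disjoint tubes $\sigma,\sigma'$ from $S^-$ to $S\setminus\Delta$, running through $\tau_k$ and $\tau'$ respectively. Let $\beta$ be the interior of the union of $\sigma'$ with the two small balls bounded by $S^-$ and $S$. It is an open ball in $B_k\setminus\tau_k$.

Join $\Delta$ to a small disc $\Delta^-$ inside the initial disc of $\sigma$ by a solid cylinder running through $\beta$. Let $L$ be the union of this cylinder and $M\setminus\beta$. Since $n\geq3$, the complement of $L$ is connected. Keep the present field near $M\setminus\beta$, and extend it along the cylinder so that it carries $\Delta$ onto $\Delta^-$.

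Near $M\setminus\beta$, add to the Morse function a large multiple of a function which is constant along orbits, supported along $\sigma$, and equal to $1$ near $\Delta^-$. The values near $\Delta^-$ now exceed those near $\Delta$, so the function extends increasingly along the cylinder. Lemma~\ref{lem:ext} applied to $L$ gives $(F_{k+1},V_{k+1})$ and a connecting orbit whose closure is a smooth arc off $L$. Let $B_{k+1}$ be a thin ball around this arc. Then (c) holds.

The orbit of a point $x\notin B_k\cup\tau_k$ converges to a saddle or reaches $S^+$ outside $\delta_k\cup\delta'$. In the second case it converges to a saddle in the collar, or passes successively through $\Delta$, $\Delta^-$ and $\tau_k$. It stays in $L$ throughout, so (d) holds.

\textit{The limit.} On $N_1=M\setminus\bigcap_kB_k$ the fields $V_k$ stabilize to a field $V$, whose zeros form a closed discrete set of saddles. By the disc theorem \cite{Pal}, each $\overline{B_k}\setminus B_{k+1}$ is diffeomorphic to $S^{n-1}\times[0,1]$, so $N_1$ is diffeomorphic to $N$. A relatively compact forward orbit in $N_1$ is an orbit of some $V_k$, and hence converges to a saddle.

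Suppose that the orbit of $x$ does not converge to a saddle. If $x\notin\tau_k$ for infinitely many $k$, then by (a) and (d) its forward orbit meets every $U_i$, and so is dense. Since the sets $\bigcap_{k\geq j}\tau_k$ are closed and of zero volume, such points form a residual set. Suppose instead that the forward orbit of $x$ misses $U_1$. Then each of its points lies in $\tau_k$ for all large $k$. So it crosses some $\delta_j$ at a point lying in $\tau_k$ for all large $k$, and by (b) there is at most one such point for each $j$. Put $K_0=\overline{U_1}$. We have shown that, apart from countably many orbits, every orbit returns to $K_0$ or converges to a saddle.

Finally, choose a properly embedded smooth ray $R\subset N_1\setminus K_0$ which contains all the saddles and, by general position, is nowhere else tangent to $V$. Then $N_1\setminus R$ is diffeomorphic to $N_1$, and we identify it with $N$. The restriction of $V$ to $N$ has no zeros and satisfies (i). The orbits which meet $R$ or converge to a saddle, together with the countably many exceptional orbits, lie in countably many submanifolds tangent to $V$ of dimension at most $n-1$. This gives (ii). Covering local cross-sections of these submanifolds by combs gives (iii).
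\end{proof}

\subsection{Construction of the plug}\label{sec:plug}
Let $\|t\|$ denote the distance from $t$ to $\Z$. Put $q_0=1$, $q_k=4kq_{k-1}$ and
$$
w(t)=\Big\lfloor\sup_{j\geq1}2j\,\|t/q_j\|\Big\rfloor,\qquad t\in\Z .
$$
Let $C$ be the closure of the orbit of $w$ under the shift $g$ on $\{0,1,2,\dots\}^{\Z}$. The terms with $j\leq k$ have period $q_k$, and the other terms change by at most $1/2$ when $t$ changes by $q_k$. Hence every $v\in C$ satisfies $|v(t+q_k)-v(t)|\leq1$ for all $t\in\Z$ and $k\geq0$. Moreover, any $q_k$ consecutive values of $v$ include one which is at least $k$. So the sets $C_k=\{v\in C:v(0)<k\}$ are compact and open, and
\begin{equation}\label{eq:C}
\text{no semi-orbit of $g$ stays in $C_k$},\qquad g^{\pm q_l}(C_k)\subset C_{k+1}\ \text{ for all }l.
\end{equation}
We also have $w\in C_1$, and $w(t+q_k)=w(t)$ for $|t|<q_k$. Thus $C$ is the $\omega$-limit set of $w$ and has no isolated points.

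By a \textit{piece} of $\CC$ we mean one of its standard copies of size $3^{-j}$, $j\geq0$.

\begin{lem}\label{lem:code}
There is a partition of $C$ into compact open sets, each identified with $\CC$, such that near every point $g$ is an increasing affine bijection between two pieces.
\end{lem}
\begin{proof}
We use Kakutani--Rokhlin towers. By \eqref{eq:C}, for each $k\geq0$ the space $C$ is partitioned into compact open floors, arranged in finite towers $P,g(P),\dots,g^l(P)$. Here the last floor of a tower lies outside $C_k$ and the other floors lie in $C_k$. Choose these partitions successively, with mesh tending to zero, so that the towers of stage $k+1$ are obtained by cutting each tower of stage $k$ into finitely many columns, at least two, and stacking the columns.

Label the columns of each tower by a complete binary prefix code. Assign to $v\in C$ the concatenation of the labels of its columns at stages $0,1,2,\dots$. This identifies each floor of stage $0$ with $\{0,1\}^{\mathbb N}\cong\CC$. If $v\in C_k$, then $v$ and $g(v)$ lie in the same column at every stage from $k$ on. So on the floor of stage $k$ containing $v$, the map $g$ replaces one prefix by another.
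\end{proof}

Partition $C$ into pieces which $g$ maps affinely onto pieces. We can arrange that infinitely many of them are \textit{good}, meaning that they lie in $\bigcup_tg^t(C_1)$. Indeed, this set is open and contains the unbounded orbit of $w$.

For each copy of $\CC$ in Lemma~\ref{lem:code}, take a rectangle $[-1,2]\times[0,1]$. For each piece $P$ of the partition, attach a band joining a small interval around $P\times\{1\}$ to the corresponding interval around $g(P)\times\{0\}$. We get an oriented surface $\Sigma_0$ with a vertical vector field, which contains the suspension $Z^0$ of $(C,g)$ as a closed invariant set. Put
$$
\Sigma=\Sigma_0\times[-1,2]^{n-3},\qquad Z=Z^0\times[0,1]^{n-3}.
$$
Cut off the vertical field to obtain a complete field $Y$ on $\Sigma$ which vanishes near $\partial\Sigma$ and has no zero on $Z$. Its flow is denoted by $Y^t$. The set $Z$ is closed, invariant and nowhere dense. Let $Z_k$ be the compact part of $Z$ which lies in the rectangles over $C_k$. By \eqref{eq:C}, no semi-orbit in $Z$ is relatively compact, and an orbit through $Z_k$ returns to $Z_{k+1}$ in both directions of time. An orbit in $Z$ through the band of a good piece meets $Z_1$. We call these bands \textit{good}.

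\begin{lem}\label{lem:h}
There is a smooth $h\geq0$ on $\Sigma$ with $h^{-1}(0)=Z$ such that $\int_0^\infty h(Y^{\pm t}x)\,dt=\infty$ for all $x\notin Z$ and both signs.
\end{lem}
\begin{proof}
Take a smooth $h_0\geq0$ with zero set $Z$, and an exhaustion of $\Sigma$ by compact sets $D_k\subset\Int D_{k+1}$. No semi-orbit stays in $Z\cap D_{k+1}$. So by compactness, the orbit segments in $D_{k+1}$ on which the integral of $h_0$ is at most $k$ have bounded duration. Those among them which contain a point with $h_0\geq1/k$ are therefore contained in a compact set $A_k$ disjoint from $Z$.

Choose a smooth $h_k\geq0$, compactly supported off $Z\cup D_{k-1}$, whose integral is at least $1$ on each segment in $A_k$ joining $D_k$ to $\partial D_{k+1}$. Put $h=\sum_{k\geq0}h_k$. Suppose that $h$ has finite integral along a semi-orbit of $x\notin Z$. This semi-orbit is not relatively compact, and for all large $k$ its initial segment up to $\partial D_{k+1}$ lies in $A_k$. So each $h_k$ with $k$ large contributes at least $1$, a contradiction.
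\end{proof}

Let $V$, $K_0$ and $Q_i$ be as in Lemma~\ref{lem:first}, let $\phi$ be the flow of $V$, and choose $N_0$ disjoint from $K_0$. We embed $\Sigma$ in $N_0$ as a transverse hypersurface, closed in $N$, in three steps.

First, let $\Sigma'$ be $\Sigma$ without the good bands. Embed it by Lemma~\ref{lem:handles}, so close to $p$ that $\phi_{[-1,0]}(\Sigma')\subset N_0$.

Second, use Lemma~\ref{lem:place} repeatedly to choose a locally finite family $\mathcal Q$ of combs in $N_0$, with plates disjoint from each other and from $\Sigma'$, as follows. Cover $Z\cap\Sigma'$ by a locally finite family of combs, and put into $\mathcal Q$ translates of their parts by times in $(-1,0)$. Also, for all $i,m\geq1$, put into $\mathcal Q$ forward translates of the parts of $Q_i$ which lie within $1/(i+m)$ of $p$. This is possible by Lemma~\ref{lem:first}(i).

Third, match the combs of $\mathcal Q$ with the good bands. Identify the middle part of each good band with the plate of its comb, respecting orientation, so that the comb lies in $Z$. Embed the two remaining parts of the band by Lemma~\ref{lem:handles}. The resulting embedding has the following properties.
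\begin{enumerate}[(E1)]
\item A $V$-orbit which does not return to $K_0$ meets $Z$ at arbitrarily large times.
\item If the forward $V$-orbit of a point of $K_0$ meets $Z$, then it first does so in a good band.
\end{enumerate}
For (E1), such an orbit meets some $Q_i$, and hence later meets combs of $\mathcal Q$ arbitrarily close to $p$. For (E2), a visit to $Z\cap\Sigma'$ cannot occur before time $1$, and it is preceded within time $1$ by a visit to a comb of $\mathcal Q$.

Thicken $\Sigma$ along the flow to a set $\Sigma\times[-2,2]\subset N_0$, closed in $N$, in which $\Sigma=\Sigma\times\{-2\}$ and $V$ is a positive multiple of $\partial_z$. Here $z$ is the last coordinate. Let $a(z)$ be a smooth odd function which vanishes near $\pm2$ and equals $1$ near $-1$.

\begin{defn}
The field $W$ on $N$ equals $V$ outside the plug $\Sigma\times[-2,2]$. Inside the plug it is a positive multiple of
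\begin{equation}\label{eq:plug}
a(z)\,Y+\big(h(x)+(z^2-1)^2\big)\,\partial_z ,
\end{equation}
chosen so that $W=V$ near the boundary.
\end{defn}

\subsection{Properties of $W$}

\begin{lem}\label{lem:W}
The field $W$ has no zeros and has a dense forward orbit. Moreover:
\begin{enumerate}[(P1)]
\item no forward orbit is bounded;
\item $N$ is an increasing union of compact sets $X_m$, and for each $m$ there is a compact $K_m\subset N$ to which every orbit through $X_m$ returns.
\end{enumerate}
\end{lem}
\begin{proof}
The vertical part of \eqref{eq:plug} vanishes only on $Z\times\{\pm1\}$, where the horizontal part does not. Inside the plug, the horizontal coordinate of an orbit stays on one $Y$-orbit.

Suppose that a semi-orbit over $\Sigma\setminus Z$ stays in the plug. Then $z$ converges to $\pm1$, so $x$ eventually follows $Y$ or $-Y$ while $\dot z\geq h(x)$. This contradicts Lemma~\ref{lem:h}. So every orbit over $\Sigma\setminus Z$ crosses the plug. The reflection $z\mapsto-z$ reverses the field \eqref{eq:plug}, so an orbit entering at $(x,-2)$ leaves at $(x,2)$.

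Orbits in $Z\times(1,2]$ leave through the top. Forward orbits in $Z\times[-2,1]$ stay there, and we call them \textit{trapped}. Their horizontal coordinate eventually follows a semi-orbit of $Y$ in $Z$. Hence they are unbounded, and those through $Z_m\times[-2,1]$ return to $Z_{m+1}\times[-2,2]$.

Thus a forward $W$-orbit starting outside the interior of the plug follows a $V$-orbit, with its vertical segments replaced by detours having the same ends, until that $V$-orbit meets $Z$. If this happens, the $W$-orbit is trapped. If it never happens, the $W$-orbit returns to $K_0$ by (E1). It is then also unbounded, because the $V$-orbit is unbounded and the plug is properly embedded. This proves (P1).

By (E2), an orbit through $K_0$ returns to $K_0\cup(Z_2\times[-2,2])$. Every orbit meets one of the compact sets $K_0\cup(Z_m\times[-2,1])$. Let $X_m$ be the union of the images of this set under the flow of $W$ for times in $[-m,m]$. Then (P2) holds with $K_m=K_0\cup(Z_{m+1}\times[-2,2])$.

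The $V$-orbits meeting $Z$ form a meager set, so some dense forward $V$-orbit misses $Z$. The corresponding $W$-orbit is dense outside the plug and enters the plug at a dense subset of $\Sigma\setminus Z$. Hence it is dense in the plug too.
\end{proof}

\subsection{A time change}
A complete flow on $N$ extends continuously to $M$ by fixing $p$.

\begin{thm}\label{thm:time}
Let $W$ be a nowhere vanishing field on $N$ satisfying (P1) and (P2). Let $A\subset N$ be the $\omega$-limit set in $N$ of a point $x_0\in A$, and suppose that every nonempty relatively open subset of $A$ meets infinitely many orbits. Then there is a smooth $s\colon N\to(0,1]$ such that the flow $\psi$ of $sW$ has the following property. For every $t>0$ the map $\psi_t$ is completely scrambled on $M$ and mixing on $A\cup\{p\}$. If $A=N$, then $sW$ can be chosen to extend to a $C^\infty$ field on $M$.
\end{thm}
\begin{proof}
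In this proof $\phi$ is the flow of $W$, and the \textit{length} of an orbit segment is its duration under $\phi$. By (P1) there are no periodic orbits. We may assume that $x_0\in X_1$, that $X_m\subset K_m\subset\Int K_{m+1}$, and that orbits through $X_m$ return to $\Int K_m$. Let $U_1,U_2,\dots$ be the members of a countable base of $N$ which meet $A$, and put $r=4n+1$.

\smallskip\textit{Step 1: geometric choices.}
Put $G_0=\emptyset$. By (P1), (P2) and compactness, we can choose successively increasing numbers $L_k>k$, compact sets $O_k\subset N\setminus G_{k-1}$, and smooth functions $\chi_k\colon N\to[0,1]$ with compact supports $G_k$, such that:
\begin{enumerate}[(a)]
\item for $m\leq k$ and $x\in X_m$, the segment $\phi_{[k,L_k]}(x)$ contains $r+4$ disjoint subsegments, each meeting $O_k$ and having both ends in $K_m$;
\item the segment $\gamma_k=\phi_{[0,L_k]}(x_0)$ visits all of $U_1,\dots,U_k$, then lies outside $G_{k-1}$ at some time $c_k$, and then visits all of $U_1,\dots,U_k$ again;
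\item $\chi_k=1$ near $G_{k-1}\cup K_{k+1}\cup\phi_{[0,L_k]}(X_k)$.
\end{enumerate}

Next we choose closed flow boxes $\Phi_k\subset G_k\setminus G_{k-1}$, with $\Phi_0=\emptyset$. Take a closed ball $D_k$ around $x_0$ so small that the segments $\phi_{[0,L_k]}(x)$, $x\in D_k$, lie in $\{\chi_k=1\}$, miss $\Phi_{k-1}$, and make the visits in (b) at the same times as $\gamma_k$. Pick $x_k\in A\cap\Int D_k$ off the orbit of $x_0$. Let $\Phi_k$ be a flow box around $\phi_{c_k}(x_k)$ which misses $\gamma_{k+1}$ and meets every segment of length $L_{k+1}$ in a connected set. We take it so small that the segments from $D_k$ can cross it only between the two rounds of visits in (b).

Choose $\eta_k\downarrow0$ such that $d(\phi_t(x),\phi_{t'}(x))>2\eta_k$ whenever $x\in X_k$, $|t|,|t'|\leq L_{k+1}$ and $|t-t'|\geq2^{-k}$. Let $\Pi_k$ be the compact symmetric set of pairs $(x,y)\in X_k^2$ such that
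$$
d\big(y,\phi_{[-L_k,L_k]}(x)\big)\geq\eta_k\quad\text{or}\quad d\big(x,\phi_{[-L_k,L_k]}(y)\big)\geq\eta_k .
$$
Points $x,y$ on different orbits satisfy $(x,y)\in\Pi_k$ for infinitely many $k$. Otherwise, for all large $k$ there is $|t_k|\leq L_k$ with $d(y,\phi_{t_k}(x))<\eta_k$. Then $|t_{k+1}-t_k|<2^{-k}$, and $y=\phi_{\lim t_k}(x)$.

For $(x,y)\in\Pi_k$ the segments $\phi_{[0,L_k]}(x)$ and $\phi_{[0,L_k]}(y)$ are disjoint, so by compactness their distance has a positive lower bound. Choose finitely many smooth functions $\beta_{k,j}\geq0$ whose sum is positive on $O_k$, each supported in a flow box disjoint from $G_{k-1}$. We take these boxes of diameter less than that lower bound, and so small that they meet segments of length $L_k$ in connected sets.

\smallskip\textit{Step 2: the form of $s$.}
We put
$$
u_k=\frac{\eps_k\chi_k}{1+\sum_j\omega_{k,j}\beta_{k,j}},\qquad s=\prod_kb_k\cdot\sum_ku_k,\qquad s_k=b_1\cdots b_{k-2}\,(u_1+\dots+u_k).
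$$
Here $\eps_k>0$ and $\omega_{k,j}\in[0,1]$, and $b_k\colon N\to(0,1]$ is smooth and equal to $1$ outside $\Phi_k$. The choices are made in the order $u_1,u_2,b_1,u_3,b_2,\dots$, and each $\eps_k$ is taken small in terms of all earlier choices. In this way we ensure that $\sum\eps_k\leq1$, that $s$ is smooth on $N$, and that on $\{\chi_k=1\}$
\begin{equation}\label{eq:tail}
\Big|\frac1s-\frac1{b_ks_{k+1}}\Big|\leq\frac1{2kL_k},\qquad\text{and}\qquad \Big|\frac1s-\frac1{s_k}\Big|\leq\frac1{2kL_k}\ \text{ off }\Phi_{k-1}\cup\Phi_k .
\end{equation}
If $A=N$, we shall use $b_k=1-\lambda_k\zeta_k$. Here $\lambda_k\in[0,1)$, and $\zeta_k$ is a bump function in $\Phi_k$, fixed in advance and equal to $1$ near $\phi_{c_k}(x_k)$. Then the $C^k$ norm of $b_1\cdots b_ku_kW$ is at most a constant times $\eps_k$, uniformly in all $\lambda$'s and $\omega$'s. So for small $\eps_k$ the series $sW=\sum_kb_1\cdots b_ku_kW$ converges in $C^\infty(M)$.

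\smallskip\textit{Step 3: choice of $u_k$.}
Let $k\geq3$. A \textit{configuration} consists of a pair $(x,y)\in\Pi_k$, disjoint closed intervals $I_1,\dots,I_r\subset[0,L_k]$, and closed intervals $J_1,\dots,J_r\subset[0,L_k]$. We require that each $\phi_{I_i}(x)$ meets $O_k$, and that all the segments $\phi_{I_i}(x)$ and $\phi_{J_i}(y)$ have both ends in $K_{k-1}$. Put
$$
E_i=\int_{I_i}\frac{dt}{s_k(\phi_t(x))}-\int_{J_i}\frac{dt}{s_k(\phi_t(y))}.
$$
We claim that for every small $\eps=\eps_k$ there is $\omega=(\omega_{k,j})_j$ such that
\begin{equation}\label{eq:test}
\max_i|E_i|>1\quad\text{for every configuration.}
\end{equation}

The constants below do not depend on $\eps$ or $\omega$. On $\{\chi_k=1\}$ we have $s_k\geq c\eps$, and $s_k$ is uniformly Lipschitz, so $1/s_k$ has Lipschitz constant $O(\eps^{-2})$ there. On a fixed neighborhood of $K_{k-1}$ we have $s_k\geq c$. Divide the configurations into $O(\eps^{-4n})$ classes, in each of which $x$ and $y$ vary by at most $\eps^2$ and the ends of the intervals vary by at most a small fixed amount. Within a class each $E_i$ varies by at most a constant $c'$.

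Fix one configuration in each class, and choose $\omega$ uniformly at random. On $\{\chi_k=1\}$, the function $1/s_k$ is the sum of $\eps^{-1}\sum_j\omega_{k,j}\beta_{k,j}$ and a function independent of $\omega$. For each $i$ there is $j(i)$ such that the integral of $\beta_{k,j(i)}$ along $\phi_{I_i}(x)$ is at least a constant $c''>0$. By the choice of the boxes, this function vanishes along the other $\phi_{I_{i'}}(x)$ and along all of $\phi_{[0,L_k]}(y)$. Thus $\omega_{k,j(i)}$ occurs in $E_i$ with coefficient at least $c''/\eps$, and does not occur in any other $E_{i'}$. So the probability that $|E_i|\leq c'+1$ for all $i$ is $O(\eps^r)$. Summing over the classes gives $O(\eps^{r-4n})=O(\eps)$, which proves the claim. We fix $u_k$ accordingly.

\smallskip\textit{Step 4: complete scrambling, for any choice of the $b_k$.}
A compact $\psi_t$-invariant subset of $N$ would contradict (P1), so $\{p\}$ is the only minimal set. Suppose that $x\neq y$ are asymptotic for $\psi_t$, and hence for the flow $\psi$. By (P2) neither of them is $p$. They lie on different orbits, since otherwise a limit point in $N$ of the orbit of $x$ would be periodic.

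Take $m$ with $x,y\in X_m$. From some time $t_*$ on, whenever one of the two trajectories is in $K_m$, the other is in $K_{m+1}$. Choose $k\geq\max(m+2,t_*)$ with $(x,y)\in\Pi_k$. By symmetry, assume that under $\psi$ the point $x$ traverses $\phi_{[0,L_k]}(x)$ in no more time than $y$ traverses $\phi_{[0,L_k]}(y)$.

Consider the $r+4$ subsegments given by (a) for $x$. As $s\leq1$, they are traversed after time $t_*$. During the same intervals of time, $y$ traverses disjoint subsegments of $\phi_{[0,L_k]}(y)$ with ends in $K_{m+1}\subset K_{k-1}$. The boxes $\Phi_{k-1}$ and $\Phi_k$ miss $K_{k-1}$, so each box meets at most one subsegment for $x$ and at most one for $y$. After discarding four indices, we have a configuration which avoids both boxes. Its corresponding segments have equal durations under $\psi$, so \eqref{eq:tail} gives $|E_i|\leq1$ for all $i$. This contradicts \eqref{eq:test}, and Lemma~\ref{lem:crit} applies.

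\smallskip\textit{Step 5: choice of $b_k$, and mixing.}
Put
$$T_k=\max_{x\in D_k}\int_0^{L_k}\frac{dt}{s_k(\phi_t(x))}\geq L_k.$$
The number $T_{k+1}$ is known when $b_k$ is chosen. For $i,j\leq k$ and $x\in D_k$, let $\theta_{ij}(x)$ be the $\psi$-time from the visit to $U_i$ in the first round of (b) to the visit to $U_j$ in the second round.

Suppose that $A=N$. Since $\gamma_k$ misses $\Phi_{k-1}\cup\Phi_k$, we have $\theta_{ij}(x_0)\leq T_k$. Choose $\lambda_k$ so close to $1$ that $x_k$ needs more time than $T_{k+1}$ to cross $\Phi_k$, even at speed $b_k\geq s$. The function $\theta_{ij}$ is continuous on the ball $D_k$, so it takes every value in $[T_k,T_{k+1}]$. As $T_k\to\infty$, it follows that $\psi_t(U_i)\cap U_j\neq\emptyset$ for all large $t$.

For general $A$, choose points $y_l\in A\cap D_k$, $0\leq l\leq\lceil kT_{k+1}\rceil$, on distinct orbits and very close to $x_k$. We can arrange that their segments cross $\Int\Phi_k$, and that for each $i,j\leq k$ their transit times at speed $s_{k+1}$ differ by less than $1/k$. These times are at most $T_k$. Choose $b_k$ so that it delays the segment of $y_l$ by exactly $l/k$. By \eqref{eq:tail}, the numbers $\theta_{ij}(y_l)$ come within $3/k$ of every point of $[T_k,T_{k+1}]$. Given open sets $U,U'$ meeting $A$, take $U_i\subset U$, and take $U_j$ and $\kappa>0$ with $\psi_{[-\kappa,\kappa]}(U_j)\subset U'$. Then $\psi_t(U\cap A)\cap U'\neq\emptyset$ for all large $t$.
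\end{proof}

\section{A special homeomorphism of the projective plane}\label{sec:rp2}

\subsection{Two perturbations}
Let $\T=\R/\Z$. We obtain the projective plane $P$ from $\T\times[-1,1]$ by identifying $(\theta,r)$ with $(\theta+\frac12,-r)$ and collapsing $\{|r|=1\}$ to a point $p$. Fix an irrational $\alpha$ and let $R(\theta,r)=(\theta+\alpha,r)$.

A \textit{model} is a map $f=HRH^{-1}$, where $H$ is a homeomorphism of $P$ fixing $p$. Its \textit{circles} are the sets $H(\{|r|=r_0\})$ with $0\leq r_0<1$. The circle with $r_0=0$ is the \textit{core}, and the others are \textit{regular}. A regular circle separates $P$ into a \textit{disc side}, containing $p$, and a \textit{M\"obius side}, containing the core. A \textit{band} is an annulus which is a union of regular circles. Distances between maps are uniform.

Let $\Xi^t$ be the flow of a vector field $\xi(r)\partial_r$ compactly supported in $(-1,1)$, and put $h_m(\theta,r)=(\theta,\Xi^{\sin2\pi m\theta}(r))$. Then
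\begin{equation}\label{eq:conj}
h_mR^th_m^{-1}(\theta,r)=\big(\theta+t\alpha,\ \Xi^{\sin2\pi m(\theta+t\alpha)-\sin2\pi m\theta}(r)\big).
\end{equation}

\begin{lem}\label{lem:spread}
Let $\Omega$ be a side of a regular circle of a model $f$, and let finitely many open sets meeting $\Omega$ be given. By changing $H$ only over a compact subset of $\Omega$, we can obtain a model arbitrarily close to $f$ which has a regular circle in $\Omega$ meeting all these sets. If $\Omega$ is the M\"obius side, then the new core can be made to meet all of them too.
\end{lem}
\begin{proof}
If $\xi$ is even and $m$ is odd, then $h_m$ is a homeomorphism of $P$. Take $\xi\geq0$ supported in the range of $r$ corresponding to $\Omega$, and very large on almost all of that range. Replace $H$ by $Hh_m$. For large $m$, a fixed circle in $\Omega$, which we take to be the core in the M\"obius case, becomes a rapidly oscillating curve meeting all the given sets. Nearby circles meet them as well. Now let $m\to\infty$ through odd integers with $\|m\alpha\|\to0$. By \eqref{eq:conj}, $h_mRh_m^{-1}\to R$.
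\end{proof}

\begin{lem}\label{lem:stretch}
Let $\Gamma$ be a regular circle of a model $f$, and let $\eps>0$. There is a number $t(\Gamma,\eps)$, depending only on $\eps$ and on the parametrization of $\Gamma$ by $H$, with the following property. Let a number $T$, a band $E$ around $\Gamma$, and a finite family $\mathcal U$ of open sets meeting $\Gamma$ be given. By changing $H$ only inside $E$, we can obtain a model $f'$ within $\eps$ of $f$ such that
$$f'^{\,t}(U\cap E)\cap U'\neq\emptyset\quad\text{for all }U,U'\in\mathcal U\text{ and all integers }t\in[t(\Gamma,\eps),T].$$
\end{lem}
\begin{proof}
Choose $\lambda>0$ such that a change of $\theta$ by at most $\lambda$ moves points of $\Gamma$ by less than $\eps/2$, and put $t(\Gamma,\eps)=\pi/\lambda$. Take a closed band in $E$ around $\Gamma$, and rescale $r$ to give it coordinates $(\theta,r)\in\T\times[-1,1]$. Make this band so thin that points whose $\theta$-coordinates differ by at most $\lambda$ are less than $\eps$ apart, and that each $U\in\mathcal U$ contains a vertical segment $\{\theta\}\times[-1,1]$.

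In these coordinates take $0\leq\xi\leq1$ with $\xi=1$ on $[-\frac12,\frac12]$. Take also a smooth function $\nu$, compactly supported in $(-1,1)$, with $|\nu'|\leq2$ and $\nu(r)=r$ on $[-\frac12,\frac12]$. Choose $m$ with $\mu=\|m\alpha\|>0$ so small that $2\pi T\mu\leq\frac14$ and $\Lambda=\lambda/(4\pi\mu)\geq2$. Put $S(\theta,r)=(\theta+\Lambda\nu(r),r)$, and replace $H$ by $HSh_m$ in the band.

In $t$ steps, the lifted angle of the point $S(\theta,r)$ advances by
$$t\alpha+\Lambda\big(\nu(r_t)-\nu(r)\big),$$
where $r_t$ is the second coordinate in \eqref{eq:conj}. For $t=1$ the second term has modulus at most $4\pi\mu\Lambda=\lambda$, so $f'$ is within $\eps$ of $f$.

Since $\Lambda\geq2$, every vertical segment contains a point $S(0,r)$ with $|r|\leq\frac14$. At this point, for $\pi/\lambda\leq t\leq T$, the second term has modulus $\Lambda\sin(2\pi t\mu)\geq\lambda t/\pi\geq1$. At the ends of the segment it is zero. So the $t$-th image of every vertical segment meets every vertical segment.
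\end{proof}

\subsection{Construction and properties of the limit}

\begin{thm}\label{thm:rp2}
The projective plane admits a mixing completely scrambled homeomorphism.
\end{thm}
\begin{proof}
Let $U_1,U_2,\dots$ be a base of $P$. Stage $k$ begins with a model $f_k$, a regular circle $\Gamma_k$, and numbers $\eps_k>0$ and $t_k\geq\max(k,t(\Gamma_k,\eps_k))$. It also inherits a closed band $\overline{E_{k-1}}$ disjoint from $\Gamma_k$, and finitely many orbit segments in this band, called \textit{witnesses}, each going from some $U_i$ to some $U_j$. We start with $f_1=R$, $\eps_1=1$, $E_0=\emptyset$ and no witnesses. Let $\Omega_k$ be the M\"obius side of $\Gamma_k$ if $3\mid k$, and the disc side otherwise.

\textit{First step.} Lemma~\ref{lem:spread} gives a model $f_k'$ within $\eps_k$ of $f_k$, with a regular circle $\Gamma_{k+1}\subset\Omega_k$ which meets every $U_i$, $i\leq k$, that meets $\Omega_k$. If $3\mid k$, we let the core meet these sets too. We take $f_k'$ so close to $f_k$ that the witnesses, continued from the same initial points under $f_k'$, still end in the same sets and miss $\Gamma_k$.

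\textit{Second step.} Choose $n_k\geq k$ such that $f_k'^{\,n_k}$ is within $1/k$ of the identity, and every orbit segment of $f'_k$ of length $n_k$ is $1/k$-dense in its circle. Choose an open band $E_k$ around $\Gamma_k$ whose closure misses $\Gamma_{k+1}$, $\overline{E_{k-1}}$ and the witnesses. Let $E_k'\subset E_k$ be a smaller closed band around $\Gamma_k$. Choose $\eps_{k+1}<\eps_k/4$ so small that every map $f$ which is within $3\eps_{k+1}$ of $f_k'$ outside $E_k'$ retains the intersections given by the witnesses and satisfies
\begin{equation}\label{eq:shadow}
d(f^j(x),f_k'^{\,j}(x))<1/k\qquad\text{for }x\notin E_k,\ 0\leq j\leq n_k .
\end{equation}
Choose $t_{k+1}\geq\max(k+1,t(\Gamma_{k+1},\eps_{k+1}))$.

\textit{Third step.} The first step did not change $H$ near $\Gamma_k$. So Lemma~\ref{lem:stretch}, applied in $E_k'$, gives a model $f_{k+1}$ within $\eps_k$ of $f_k'$ such that
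\begin{equation}\label{eq:mix}
f_{k+1}^t(U_i\cap E_k')\cap U_j\neq\emptyset
\end{equation}
whenever $t_k\leq t\leq t_{k+1}$, $i,j\leq k$, and $U_i,U_j$ meet $\Gamma_k$. We choose one new witness for each of these relations.

The maps $f_k$ converge uniformly to a continuous surjection $f$ fixing $p$. Outside $E_k'$ it is within $\sum_{j>k}2\eps_j<3\eps_{k+1}$ of $f_k'$. So $f$ satisfies \eqref{eq:shadow} and retains all the witnessed intersections.

Fix $i$ and let $k>i$ be divisible by $3$. If $U_i$ meets $\Omega_{k-1}$, then it meets $\Gamma_k$, and hence $\Omega_k$. If it does not, then it lies in $P\setminus\Omega_{k-1}\subset\Omega_k$. In both cases $U_i$ meets $\Gamma_{k+1}$ and the core of $f_k'$. A set which meets $\Gamma_l$ also meets $\Omega_l$, and the core changes only at stages divisible by $3$. So $U_i$ meets $\Gamma_l$ and the core of $f'_l$ for all large $l$. Together with \eqref{eq:mix}, this shows that $f$ is mixing.

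If $k\equiv1\pmod 3$, then $E_{k+1}$ separates $E_k$ from $E_{k+2}$, so these three bands are pairwise disjoint. Hence any two points $x,y$ both lie outside $E_k$ for infinitely many $k$. Along these $k$, \eqref{eq:shadow} gives $f^{n_k}(x)\to x$ and $f^{n_k}(y)\to y$. So distinct points are never asymptotic. In particular $f$ is injective, and thus a homeomorphism.

Finally, the core of $f_k'$ comes arbitrarily close to $p$ as $k\to\infty$. Every regular circle separates the core from $p$, so the same is true uniformly for all circles of $f_k'$. By \eqref{eq:shadow}, every orbit closure of $f$ contains $p$. Now Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem~\ref{main}}
Let $\dim M\geq3$. The field $W$ of Lemma~\ref{lem:W} has a dense forward orbit, and the $\omega$-limit set of that orbit is $N$. Theorem~\ref{thm:time} with $A=N$ gives the required $C^\infty$ flow. Together with Theorem~\ref{thm:rp2}, this proves (iii)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(i) is trivial.

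To prove (i)$\Rightarrow$(iii), let $f$ be a completely scrambled homeomorphism of the circle or of a closed surface other than the projective plane. By Lemma~\ref{lem:crit} we may replace $f$ by any positive power. Its fixed point $p$ is the only periodic point and belongs to every $\omega$-limit set, but no other orbit converges to $p$. On the circle this is impossible, because all orbits of $f^2$ converge.

For surfaces we use the following consequence of Franks' form of Brouwer's lemma \cite[Proposition~1.3]{Fr}. If an orientation preserving homeomorphism of the plane has only isolated fixed points, none of positive index, then all its nonwandering points are fixed. On the sphere, apply this to $f^2$ on $M\setminus\{p\}$. It shows that every orbit converges to $p$, a contradiction.

It remains to consider $\chi(M)\leq0$. Let $B$ be the integer matrix by which $f$ acts on $H_1(M;\mathbb Q)$, and let $b$ be its size. Then $|\det B|=1$. By Dirichlet's theorem there is an even $k>0$ such that all eigenvalues of $B^k$ have arguments close to $0$. The inequality of arithmetic and geometric means then gives $\tr B^k>b-1$, so $\tr B^k\geq b$. Hence the Lefschetz number of $f^k$, which is the index of $p$, is at most $\chi(M)\leq0$.

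Lift $f$ to the universal cover $\R^2$ so as to fix a lift of $p$, and replace $f$ and its lift by their $k$-th powers. The lift preserves orientation, and all its fixed points lie over $p$ and have nonpositive index. So its nonwandering points all lie over $p$. Consequently there is a closed disc $D$ around $p$ such that every forward orbit contained in $D$ converges to $p$. Therefore $p$ is the only point whose forward orbit stays in $D$.

We finish with a classical argument of Birkhoff. The orbit of any $x\neq p$ leaves $D$ infinitely often. Since it accumulates at $p$, it also has arbitrarily long stretches in $D$. Let $y$ be a limit of the initial points of longer and longer maximal stretches. Then the forward orbit of $y$ stays in $D$, while $f^{-1}(y)\notin\Int D$. So $y\neq p$, a contradiction. This completes the proof and answers Question~\ref{que:1} for smooth manifolds. \qed

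\subsection{Proof of Theorem~\ref{main:2}}
Take $M=S^3$, and let $A=Z\times\{-1\}$ in the plug of Section~\ref{sec:plug}. This set is closed in $N$ and invariant under $W$. Up to a time change, the flow on it is the suspension of $(C,g)$. Hence $A$ is the $\omega$-limit set of the point over $w$, and it is locally the product of a Cantor set and an interval. By Theorem~\ref{thm:time}, the compact set $X=A\cup\{p\}$ admits a mixing completely scrambled homeomorphism. It has dimension one, and it is connected because $p$ lies in the closure of every orbit.

For $n\in\{1,2,\dots,\infty\}$ consider the product of $n$ copies of this system. It is mixing, and it is completely scrambled by Lemma~\ref{lem:crit}. The continuum $X^n$ has dimension at most $n$ and contains an $n$-dimensional cube, so its dimension is $n$. \qed

\end{document}
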